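\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newenvironment{proof}{\par\medskip\noindent{\bf Proof:} }{\hfill$\Box$\par\medskip}
\newcommand{\pt}{\partial}
\newcommand{\ath}{\operatorname{artanh}}
\newcommand{\Sp}{{\mathbb S}^2}
\newcommand{\al}{\alpha}
\newcommand{\ka}{\kappa}
\newcommand{\ze}{\zeta}
\newcommand{\si}{\sigma}

\title{Superintegrable models versus\\ Zoll magnetic flows of revolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Valent constructed, in every odd degree, Zoll metrics of revolution on $\Sp$ with one linear and two extra polynomial integrals. We extend his theorem to a complete classification in which an arbitrary magnetic field is allowed. On closed oriented surfaces we find all the magnetic systems having, on one energy level, a linear integral and an independent polynomial integral of any degree. They live on $\Sp$ and are given by a rational function, two integers and a real constant, subject to an explicit admissibility condition. Every degree $d\geq2$ occurs, including $d=2$, which is impossible without a field. We also parametrize all magnetic systems of revolution on $\Sp$ with closed orbits and prove that each is a smooth limit of superintegrable ones. As a consequence every metric of revolution on $\Sp$, Zoll or not, is a limit of metrics which are superintegrable in a suitable field.
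\end{abstract}

\section{Introduction}
The superintegrable (SI) metrics of Koenigs \cite{Ko} have one linear and two extra quadratic integrals. Apart from the round metric, none of them is defined on the whole sphere \cite{Va1}. Global examples appeared with the cubic integrals of Matveev and Shevchishin \cite{MS}. These were made explicit in \cite{VDS}, and have recently been rederived and listed by an algebraic method in \cite{DMPS}. The quartic case was studied in \cite{No}.

Valent \cite{Va} then reached all odd degrees. He proved that the metric
\begin{equation}\label{valent}
g=A^2d\theta^2+\sin^2\theta\,d\phi^2,\qquad A=1+\cos\theta\sum_{j=1}^{2n}\frac{e_j}{\sqrt{1-m_j\sin^2\theta}},
\end{equation}
with $e_j=\pm1$ and $m_j<1$, has extra integrals of degree $2n+1$. If $\sum e_j=0$ and the $m_j$ satisfy a sufficient inequality, it is a Zoll metric on $\Sp$. His models of even degree are never global. He left uniqueness open, and conjectured that every Zoll metric of revolution is SI.

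In this article we take up these questions for a charged particle of fixed energy, so that both the metric and the magnetic field are unknown. The metrics (\ref{valent}) turn out to be special members of a much larger family, which we determine completely. A field produces three new effects. Global quadratic models exist. There are resonant models, whose orbits are all closed although the flow is not Zoll. Finally, the metrics of the SI models become dense among \emph{all} metrics of revolution.

Magnetic flows with closed orbits have been studied in their own right. Examples of Katok type on the sphere are in \cite{Ben}, Zoll systems with a symmetry on the torus are in \cite{AB,ABB}, and Bohr and Paternain \cite{BP} construct Zoll systems by twistor methods. We know of no earlier classification of those with polynomial integrals.

Several of our tools come from elsewhere. The decomposition of an integral under rotations is from \cite{MS}. The relation $S_+S_-=\Pi(L)$ is central in \cite{Va,DMPS}, and we factorize it as Hitchin does in \cite{Hi}. Lemma \ref{fourier} is a case of the commutator formula of Pestov and Uhlmann \cite{PU}. The parametrization by a function $w$ was suggested by the axisymmetric twistor construction of LeBrun and Mason \cite{LM} and by Ward's Einstein--Weyl spaces \cite{Wa}. No twistor theory is used in the proofs.

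The two Theorems are stated in Section 2. Section 3 sets up the coordinates and the global structure. Theorem 1 is proved in Section 4 and Theorem 2 in Section 5. Section 6 treats the quadratic case and recovers (\ref{valent}), and Section 7 lists what remains open.

\section{The results}
Everything is $C^\infty$, and $M$ is a closed, connected, oriented surface. A \emph{magnetic system} is a metric $g$ together with a function $b$. Its orbits are the unit speed curves of geodesic curvature $b$, and they define a flow on the unit tangent bundle $SM$. We identify systems which differ by an orientation preserving diffeomorphism or by a homothety $(g,b)\to(\lambda^2g,b/\lambda)$. Any other speed is obtained by rescaling $b$, and a potential lying below the energy is absorbed into $g$ by the Maupertuis principle.

A \emph{polynomial integral of degree at most $d$} is an invariant function on $SM$ which is a trigonometric polynomial of degree at most $d$ on each fibre. A \emph{linear integral} is a real non-constant one of degree one. The system is \emph{SI} if it has two real polynomial integrals whose differentials are independent somewhere. It is \emph{Zoll} if its orbits in $SM$ are the fibres of a circle bundle.

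For $(u,v)\in[-1,1]^2$ put
\begin{equation}\label{ar}
a=-uv,\qquad r=\sqrt{(1-u^2)(1-v^2)},
\end{equation}
so that $|a|+r\leq1$. For a real function $w\in C^\infty[-1,1]$, taken modulo constants, put
\begin{equation}\label{XT}
X[w]=\frac1\pi\int_0^\pi w(a+r\cos\psi)\,d\psi,\qquad
T[w]=\frac r\pi\int_0^\pi w(a+r\cos\psi)\cos\psi\,d\psi .
\end{equation}
Both are smooth on the closed square (Appendix A). Given $\ka\in(-1,1)$, let
\begin{equation}\label{XT2}
X=\ath u+\ka\ath v+X[w],\qquad T=v+\ka u+T[w].
\end{equation}

\begin{definition}
The triple $(\ka,t,w)$, $t\in\mathbb R$, is \emph{admissible} if there is a smooth function $v:[-1,1]\to(-1,1)$ along whose graph
\begin{equation}\label{adm}
T=t,\qquad \sqrt{1-v^2}\;\pt_vT>\sqrt{1-u^2}\;|\pt_uT| .
\end{equation}
The system $\Sigma(\ka,t,w)$, on the sphere with height $u$ and longitude $\phi$, is then
\begin{equation}\label{system}
g=(1-v^2)\Big(\frac{A^2\,du^2}{1-u^2}+(1-u^2)\,d\phi^2\Big),\qquad
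b=\frac1{(1-v^2)A}\,\frac{d(uv)}{du},
\end{equation}
where
\[A=\pt_vT-\frac{(1-u^2)(\pt_uT)^2}{(1-v^2)\,\pt_vT}.\]
\end{definition}
The function $v$ is unique, since $v(-1)=t+\ka$ and $\pt_vT>0$ along the graph. The system has the linear integral $L=a+g(\pt_\phi,\cdot)$.

\begin{theorem}
\begin{enumerate}
\item[(i)] If a magnetic system is SI, then $M=\Sp$.
\item[(ii)] A magnetic system with a linear integral is SI if and only if it is a system $\Sigma(\ka,t,w)$ with $\ka$ rational and $e^{nw}$ a rational function for some integer $n\geq1$.
\item[(iii)] In that case let $k\geq1$ be the least integer for which $k\ka\in\mathbb Z$ and $R=e^{2kw}$ is rational. Write
\[R(L)={\rm const}\cdot\prod_c(L-c)^{\nu_c},\qquad p=k(1+\ka),\qquad q=k(1-\ka).\]
The algebra of all polynomial integrals is generated by $L$ and two complex conjugate integrals $S_\pm$ of degree $k+\deg R$. This is the least degree of an integral which is not a polynomial in $L$. Moreover
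\begin{equation}\label{Pi}
S_+S_-=\Pi(L):=(1-L)^p(1+L)^q\prod_c|L-c|^{|\nu_c|},
\end{equation}
\begin{equation}\label{bracket}
\{L,S_\pm\}=\mp ik\,S_\pm,\qquad \{S_+,S_-\}=ik\,\Pi'(L).
\end{equation}
\item[(iv)] For each $d\geq2$ there is a family of SI Zoll systems with $b\not\equiv0$, depending on $2d-1$ parameters, for which this least degree is $d$.
\end{enumerate}
\end{theorem}
Here $\deg R$ is the larger of the degrees of the numerator and the denominator. Since $R$ is real and has no zero or pole on $[-1,1]$, $\Pi$ is a polynomial on that interval. The integrals $S_\pm$ are written out in (\ref{f}).

The second result gives the form in which Valent's conjecture is true.

\begin{theorem}
\begin{enumerate}
\item[(i)] A magnetic system on $\Sp$ with a linear integral has all its orbits closed if and only if it is a system $\Sigma(\ka,t,w)$ with $\ka$ rational and $w$ an arbitrary smooth function making the triple admissible. It is Zoll if and only if $\ka=0$.
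\item[(ii)] Each such system is a $C^\infty$ limit of SI systems with the same $\ka$ and $t$.
\item[(iii)] For every metric of revolution $g_*$ on $\Sp$ there are SI Zoll systems $(g_j,b_j)$ with $g_j\to g_*$ in $C^\infty$.
\end{enumerate}
\end{theorem}

\section{Systems with a linear integral}
\subsection{Coordinates}
We first dispose of the other surfaces, by the classical argument of \cite{Kol}.

\begin{proposition}\label{sphere}
An SI system lives on $\Sp$.
\end{proposition}
\begin{proof}
Expand an integral in Fourier modes along the fibres, and let $n$ be the highest mode present. The magnetic term preserves the modes. So, as for geodesics, the conservation law in mode $n+1$ says that the coefficient of mode $n$ is a holomorphic section of $(TM)^{\otimes n}$.

In genus at least two this section vanishes for $n\geq1$, so every real polynomial integral is constant. On a torus the sections form a space of dimension one for each $n$, so the integrals of degree at most $d$ span a space of dimension at most $2d+1$. The number of monomials $F_1^iF_2^j$ with $i+j\leq N$ grows quadratically in $N$, and their degree only linearly. Hence any two integrals satisfy a polynomial relation and are dependent.
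\end{proof}

Let now $L=a+g(\xi,\cdot)$ be a linear integral on $\Sp$. The parts of its conservation law which are even and odd in the velocity show that $\xi\neq0$ is a Killing field and that $da=-b\,g(\xi,J\cdot)$, where $J$ is the rotation by $\pi/2$. So $\xi$ preserves $a$ and $b$. Scale $L$ so that $\xi=\pt_\phi$ has period $2\pi$. Off the two poles $x=\pm\infty$ we can write
\[g=r^2(dx^2+d\phi^2),\qquad b=-a'/r^2,\]
where $a$ and $r>0$ are functions of $x\in\mathbb R$ and a prime denotes $d/dx$. Write the velocity as $r^{-1}(\sin\psi\,\pt_x+\cos\psi\,\pt_\phi)$. Then $L=a+r\cos\psi$, and $r^2$ times the generator of the flow is
\begin{equation}\label{D}
D=r\sin\psi\,\pt_x+r\cos\psi\,\pt_\phi+(a'+r'\cos\psi)\,\pt_\psi .
\end{equation}
On functions independent of $\phi$, the map $\psi\to-\psi$ changes the sign of $D$. We put $\ell_\pm=a\pm r$ and $\ze=e^{i\psi}$, and record four facts.

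\begin{enumerate}
\item[(P1)] The functions $a$ and $r^2$ are smooth on $\Sp$, and $\log r\pm x$ is smooth near the pole $x=\pm\infty$. If $h$ is smooth on $\Sp$ and rotation invariant, then $h'/r^2$ is smooth.
\item[(P2)] Over a pole $\nabla\xi$ is invertible, so $dL\neq0$ there. Hence the extreme values of $L$ are attained at finite $x$, and the polar values of $a$ lie strictly between them. The critical set of $L$ consists of the parallels $\{\ell_+'=0,\psi=0\}$ and $\{\ell_-'=0,\psi=\pi\}$.
\item[(P3)] If $\min L<c<\max L$, then $\ell_-<c<\ell_+$ for some $x$. Otherwise the disjoint non-empty closed sets $\{\ell_+\leq c\}$ and $\{\ell_-\geq c\}$ would cover $\mathbb R$.
\item[(P4)] A smooth integral defined off the two polar fibres extends smoothly across them. Indeed, its composition with the time $\epsilon$ map of the flow is smooth near these fibres and agrees with it on a dense set.
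\end{enumerate}

\subsection{Two identities}
We say that a value of $\ze\in\mathbb C^*$ lies \emph{over} $c\in\mathbb C$ if $a+\frac r2(\ze+\ze^{-1})=c$. For a smooth function $\ze_c(x)$ lying over a constant $c$, put
\[y_c=\frac r2(\ze_c-\ze_c^{-1}),\qquad B_c=\frac{\ze-\ze_c}{1-\ze\ze_c}.\]
Then $y_c^2=(c-\ell_+)(c-\ell_-)$. Replacing $\ze_c$ by $1/\ze_c$ inverts $B_c$.

\begin{lemma}\label{blaschke}
We have
\[-iD\log B_c=(L-a)(\log\ze_c)'+y_c',\qquad -iD\log\ze=(L-a)(\log r)'+a'.\]
\end{lemma}
\begin{proof}
The second formula is read off from (\ref{D}). For the first, write $\ze=e^\si$ and $\ze_c=e^{\si_c}$, and let $C,S,C_c,S_c$ be the hyperbolic cosines and sines of $\si,\si_c$. Differentiate in $x$ at fixed $L$, so that $-iD=-rS\,\pt_x$. Since $B_c=-\sinh\frac{\si-\si_c}2/\sinh\frac{\si+\si_c}2$, we get
\[(\log B_c)'=\frac{S_c\si'-S\si_c'}{C-C_c}.\]
The constancy of $r(C-C_c)=L-c$ gives $S\si'=S_c\si_c'-(C-C_c)r'/r$. Therefore
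\[-rS(\log B_c)'=r(C+C_c)\si_c'+r'S_c=rC\si_c'+y_c' ,\]
which is the claim because $rC=L-a$.
\end{proof}

\begin{lemma}\label{fourier}
Let $W=\sum_{n\geq0}w_n(x)\cos n\psi$ and $\Theta=\sum_{n\geq1}w_n(x)\sin n\psi$ be smooth and real.
\begin{enumerate}
\item[(a)] If $DW=0$, then $D\Theta=(L-a)w_0'+(rw_1/2)'$.
\item[(b)] If $D\Theta$ has degree at most one in $\psi$, then $w_0$ can be changed so that $DW=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The function $U=W+i\Theta$ contains only the modes $\ze^n$ with $n\geq0$. By (\ref{D}), $DU$ contains only modes $n\geq-1$. The coefficients of $\ze^{-1}$ and $\ze^0$ are $\frac i2rw_0'$ and $\frac i2(rw_1)'$. If the real or the imaginary part of $DU$ has degree at most one, then $DU$ has no mode $n\geq2$.

In case (a), $DU=iD\Theta$ is purely imaginary, so its mode $1$ is determined by its mode $-1$, and the formula follows. In case (b), $DW$ has degree at most one and is odd in $\psi$. So $DW=h(x)\,r\sin\psi$, and we subtract a primitive of $h$ from $w_0$.
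\end{proof}

When $W=w(L)$ we write $\Theta[w]$ for $\Theta$. With (\ref{XT}) evaluated at $a(x),r(x)$, part (a) reads
\begin{equation}\label{DTheta}
D\,\Theta[w]=(L-a)\,X[w]'+T[w]'.
\end{equation}

\subsection{Global structure}
Call the system \emph{unimodal} if $\ell_+$ has exactly one critical point, a non-degenerate maximum, and $\ell_-$ has exactly one, a non-degenerate minimum. For such a system we use a homothety and an additive constant to make the range of $L$ equal to $[-1,1]$. Then
\[\ell_+=\cos\al,\qquad \ell_-=-\cos\beta,\]
with smooth functions $\al,\beta:\mathbb R\to(-\pi,\pi)$ satisfying $\al',\beta'>0$. Put
\[\theta=\frac{\al+\beta}2,\qquad\tau=\frac{\al-\beta}2,\qquad u=\sin\theta,\qquad v=\sin\tau.\]
The inequality $r>0$ gives $|\al|+|\beta|<\pi$, so $|\theta|,|\tau|<\pi/2$, and (\ref{ar}) holds. As $x\to\pm\infty$ we have $r\to0$, hence $\al+\beta\to\pm\pi$. So $u$ is a diffeomorphism of $\mathbb R$ onto $(-1,1)$. By (P2), $v$ has limits in $(-1,1)$.

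Over $c=\pm1$ we choose the smooth functions
\begin{equation}\label{ends}
\ze_{\pm1}=\pm\frac{(1+u)(1\pm v)}r,\qquad y_{\pm1}=v\pm u,\qquad \log|\ze_{\pm1}|=\ath u\pm\ath v .
\end{equation}
Note that $y_1=2\sin\frac\al2\cos\frac\beta2$ and $y_{-1}=-2\cos\frac\al2\sin\frac\beta2$.

The functions (\ref{XT2}) satisfy the wave system (Appendix A)
\begin{equation}\label{wave}
\pt_\al T=r\,\pt_\al X,\qquad\pt_\beta T=-r\,\pt_\beta X .
\end{equation}
Equivalently, $\pt_vT=(1-u^2)\pt_uX$ and $\pt_uT=(1-v^2)\pt_vX$.

\begin{proposition}\label{global}
\begin{enumerate}
\item[(a)] For an admissible triple, $\Sigma(\ka,t,w)$ is smooth on $\Sp$ and unimodal, with $x=X(u,v(u))$.
\item[(b)] Conversely, suppose that for a unimodal system, some $\ka\in\mathbb R$ and some $w$, the functions $X-x$ and $T$ are constant along the curve $(u(x),v(x))$. Let $t$ be the value of $T$. Then $(\ka,t,w)$ is admissible, the system is $\Sigma(\ka,t,w)$, and
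\begin{equation}\label{freq}
(1+\ka)\al'=\sqrt r\ \text{ at }\al=0,\qquad(1-\ka)\beta'=\sqrt r\ \text{ at }\beta=0 .
\end{equation}
\item[(c)] The triple is determined by the system and $L$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Since $T[w]$ vanishes on $u=\pm1$, we have $\pt_vT=1$ there, and so $A(\pm1)=1$. By (\ref{adm}), $A>0$. With $g_0$ the round metric,
\begin{equation}\label{smoothg}
g=(1-v^2)\Big(g_0+\frac{A^2-1}{1-u^2}\,du^2\Big),
\end{equation}
which is smooth on $\Sp$, and so is $b$. Along the graph, (\ref{wave}) gives $dX/du=A/(1-u^2)$. Thus $g=r^2(dx^2+d\phi^2)$ and $b=-a'/r^2$ with $x=X$.

The inequality in (\ref{adm}) reads $\pt_\tau T>|\pt_\theta T|$, so $|d\tau/d\theta|<1$. Therefore $\al=\theta+\tau$ and $\beta=\theta-\tau$ have positive derivatives. Both pass through $0$, so the system is unimodal.

(b) From $X'=1$, $T'=0$ and (\ref{wave}) we get
\[r=rX'+T'=2\,\pt_\al T\,\al',\qquad r=rX'-T'=-2\,\pt_\beta T\,\beta'.\]
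Hence $\pt_\al T>0>\pt_\beta T$, which is the inequality in (\ref{adm}). At $u=\pm1$ we have $\pt_vT=1$. So $v(u)$ extends smoothly to $[-1,1]$ by the implicit function theorem, and (\ref{adm}) holds up to the ends.

At $\al=0$ we have $\cos\theta=\cos\tau=\sqrt r$. Also $\pt_\al T[w]=0$ there, because $T[w]$ depends on $\al$ only through $\cos\al$. So $2\,\pt_\al T=(1+\ka)\sqrt r$. In the same way $-2\,\pt_\beta T=(1-\ka)\sqrt r$ at $\beta=0$. This proves (\ref{freq}), and with it $|\ka|<1$. The system and $\Sigma(\ka,t,w)$ have the same functions $a(x),r(x)$ up to a translation of $x$, so they coincide.

(c) Equation (\ref{freq}) determines $\ka$, and then $t=v(1)+\ka$. If $\delta$ is the difference of two possible functions $w$, then $D\Theta[\delta]=0$ by (\ref{DTheta}). Let $c\in(-1,1)$ be different from the polar values of $a$. The level $L=c$ lies above a compact $x$-interval, at whose ends $\sin\psi=0$ and hence $\Theta[\delta]=0$. So $\Theta[\delta]$ vanishes on this level, and by continuity everywhere. Thus $\delta$ is constant on every interval $[\ell_-(x),\ell_+(x)]$, and therefore on $[-1,1]$.
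\end{proof}

\section{Polynomial integrals}
\subsection{The differential system}
Let the system be SI with a linear integral. Two rotation invariant integrals are annihilated by $D$ and $\pt_\phi$, so they are dependent. Hence some polynomial integral is not rotation invariant. Its Fourier components in $\phi$ are again polynomial integrals. After a complex conjugation if necessary, we get one of the form
\[F=e^{-ik\phi}f(x,\ze),\qquad k\geq1,\]
where $f\neq0$ is a Laurent polynomial in $\ze$. Until the end of Section 4.2, $k$ denotes the index of this component. The equation $DF=0$ is $-iDf=k(L-a)f$, that is
\begin{equation}\label{ode}
-\frac r2(\ze-\ze^{-1})\,\pt_xf+\Big(a'+\frac{r'}2(\ze+\ze^{-1})\Big)\ze\,\pt_\ze f=\frac{kr}2(\ze+\ze^{-1})f .
\end{equation}
It has real coefficients, so we may assume that $f$ has real coefficients. Dividing $f$ by a polynomial in $L$ preserves (\ref{ode}). So we may also assume that $f$ is \emph{reduced}, meaning that no non-constant polynomial in $L$ with constant coefficients divides it. We only use $f$ at finite $x$.

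At $\ze=\pm1$, equation (\ref{ode}) gives
\begin{equation}\label{edge}
\ell_\pm'\;\pt_\ze f(x,\pm1)=kr\,f(x,\pm1).
\end{equation}
Let $\ze^m$ and $\ze^{-m'}$ be the extreme powers in $f$. By (\ref{ode}), their coefficients are non-zero constant multiples of $r^me^{-kx}$ and $r^{m'}e^{kx}$. So, up to a constant factor,
\[f=r^me^{-kx}\ze^{-m'}\prod_{j=1}^{m+m'}(\ze-z_j(x)),\qquad z_j\neq0 .\]
The function $f^*(x,\ze)=f(x,1/\ze)$ solves (\ref{ode}) with $-k$ in place of $k$. If $z_j$ lies over $c_j$, then
\begin{equation}\label{norm}
ff^*=r^{2m}e^{-2kx}\prod_j\frac{2z_j(c_j-L)}r,\qquad
\frac f{f^*}=\ze^{m-m'}\prod_j\frac{\ze-z_j}{1-\ze z_j}.
\end{equation}
Since $D(ff^*)=0$, the polynomial $ff^*$ in $L$ has constant coefficients. Hence \emph{the $c_j$ do not depend on $x$}.

Zeros of $f$ lying over different values $c$ never meet. So, for each of the values $c$, the function
\[Y_c=\frac r2\sum_{z_j\text{ over }c}(z_j-z_j^{-1})\]
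is smooth in $x$, being given by a contour integral. It is real if $c$ is real. Where $(c-\ell_+)(c-\ell_-)\neq0$ there are two distinct points $\ze_c^{\pm1}$ over $c$. Their multiplicities in $f$ are locally constant, and $Y_c=\nu y_c$, where $\nu$ is the difference of these multiplicities.

No $Y_c$ vanishes identically. Indeed, by (P1) we cannot have $r=|c-a|$ for all $x$, so $y_c\neq0$ somewhere. If $Y_c\equiv0$, the two multiplicities are equal wherever $y_c\neq0$. The number of zeros over $c$ is then even, and $L-c$ divides $f$ for every $x$. This contradicts reducedness.

\begin{lemma}\label{range}
If one of the values $c$ lies in the range of $L$, then $c=\max L$ or $c=\min L$. In the first case $Y_c$ has exactly one zero. There $Y_c'=kr$, and $\ell_+$ has a non-degenerate maximum equal to $c$. Moreover $Y_c^2=p^2y_c^2$ on $\mathbb R$ for an integer $p\geq1$. In the second case the same holds with $Y_c'=-kr$, a minimum of $\ell_-$, and an integer $q\geq1$.
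\end{lemma}
\begin{proof}
Let $I$ be a component of $\{Y_c\neq0\}$. Since $Y_c$ is real, $y_c$ is real and non-zero on $I$. So either $c>\ell_+$ on $I$ or $c<\ell_-$ on $I$.

In the first case the zeros over $c$ are $e^{\pm\si}$, and
\[Y_c=\nu r\sinh\si,\qquad\ell_+=c-r(\cosh\si-1),\]
with a constant $\nu\neq0$. At a finite endpoint $x_0$ of $I$ we have $\si\to0$. Since $Y_c$ is smooth, $\si'=Y_c'/(\nu r)+O(\si)$. It follows that
\[\ell_+'=-\frac{\si Y_c'}\nu+O(\si^2),\qquad\frac{\pt_\ze f}f\Big|_{\ze=1}=-\frac\nu\si+O(1),\]
and (\ref{edge}) gives $Y_c'(x_0)=kr(x_0)$. In the second case the zeros are $-e^{\pm\si}$, and the same computation at $\ze=-1$ gives $Y_c'(x_0)=-kr(x_0)$.

Every boundary point of $\{Y_c\neq0\}$ is a limit of such endpoints, so it is a simple zero of $Y_c$. The closure of $\{Y_c\neq0\}$ is therefore open, and equals $\mathbb R$. So $(c-\ell_+)(c-\ell_-)\geq0$ everywhere, and by (P3) $c$ is an extreme value of $L$.

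If $c=\max L$, then $Y_c'>0$ at every zero of $Y_c$, so there is at most one zero. There is one by (P2). On each side of it $Y_c^2=\nu^2(c-\ell_+)(c-\ell_-)$. Comparing second derivatives at the zero shows that $\ell_+''<0$ there, and that $\nu^2$ has the same value on both sides. The case $c=\min L$ is identical.
\end{proof}

\begin{proposition}\label{unimodal}
An SI system with a linear integral is unimodal.
\end{proposition}
\begin{proof}
If $\ell_+'(x_0)=0$, then $f(x_0,1)=0$ by (\ref{edge}). So $c=\ell_+(x_0)$ is one of the $c_j$, and $Y_c(x_0)=0$. As $c>\ell_-(x_0)\geq\min L$, Lemma \ref{range} shows that $c=\max L$, and that $x_0$ is unique and non-degenerate. Such a point exists by (P2). The same argument applies to $\ell_-$.
\end{proof}

\subsection{The solution}
We can now use the coordinates of Section 3.3. By Lemma \ref{range} and (\ref{ends}), $Y_1=p\,y_1$ and $Y_{-1}=q\,y_{-1}$. Since $f$ is reduced, its zeros over $1$ and $-1$ are $\ze_1$ and $\ze_{-1}$, with multiplicities $p$ and $q$.

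For $c\notin[-1,1]$ let $\ze_c$ be the point over $c$ with $|\ze_c|>1$. Only one of $\ze_c^{\pm1}$ can be a zero of $f$. Let $\nu_c$ be its multiplicity, counted negatively in the case of $\ze_c^{-1}$. Then $\nu_{\bar c}=\nu_c$, and
\begin{equation}\label{f}
f=r^me^{-kx}\ze^{-m'}(\ze-\ze_1)^p(\ze-\ze_{-1})^q\prod_{c\notin[-1,1]}\big(\ze-\ze_c^{\,{\rm sgn}\,\nu_c}\big)^{|\nu_c|}.
\end{equation}
By (\ref{norm}), $f/f^*=\ze^{m-m'}B_1^pB_{-1}^q\prod B_c^{\nu_c}$. Lemma \ref{blaschke} shows that the equation $-iD\log(f/f^*)=2k(L-a)$ is equivalent to the pair
\begin{gather}
(p+q)\ath u+(p-q)\ath v+\sum\nu_c\log|\ze_c|+(m-m')\log r=2kx+{\rm const},\label{one}\\
(p+q)v+(p-q)u+\sum\nu_cy_c+(m-m')a={\rm const}.\label{two}
\end{gather}

As $x\to\pm\infty$ we have, up to bounded terms, $\ath u=x$, $\log r=-|x|$ and $\log|\ze_c|=|x|$. The two limits in (\ref{one}) therefore give
\[p+q=2k,\qquad m-m'=\sum\nu_c .\]
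Since $m+m'=p+q+\sum|\nu_c|$, we obtain
\begin{equation}\label{mm}
m=k+\sum_{\nu_c>0}\nu_c,\qquad m'=k+\sum_{\nu_c<0}|\nu_c| .
\end{equation}

For $c\notin[-1,1]$ we have the factorization
\[c-L=\frac{r\ze_c}2\Big(1-\frac\ze{\ze_c}\Big)\Big(1-\frac1{\ze\ze_c}\Big).\]
The modes $0$ and $1$ of its logarithm give
\begin{equation}\label{logs}
X[\log|L-c|]=\log\frac{r|\ze_c|}2,\qquad T[\log|L-c|]=-{\rm Re}\,\frac r{\ze_c}={\rm Re}\,(y_c+a-c).
\end{equation}
Put
\begin{equation}\label{data}
\ka=\frac{p-q}{2k},\qquad w(L)=\frac1{2k}\sum\nu_c\log|L-c| .
\end{equation}
Then (\ref{one}) and (\ref{two}) say exactly that $X-x$ and $T$ are constant. By Proposition \ref{global}(b), the system is $\Sigma(\ka,t,w)$. Moreover $k\ka=p-k$ is an integer and $e^{2kw}$ is rational. This proves the necessity in Theorem 1(ii).

\begin{proposition}\label{converse}
Let $(\ka,t,w)$ be admissible, with $k\ka\in\mathbb Z$ and $R=e^{2kw}$ rational. Define $p,q,\nu_c$ as in Theorem 1(iii), $m,m'$ by (\ref{mm}), and $f$ by (\ref{f}). Then $e^{-ik\phi}f$ is a polynomial integral on the whole sphere, of degree $k+\deg R$. Its squared modulus is a constant multiple of $\Pi(L)$.
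\end{proposition}
\begin{proof}
By Proposition \ref{global}(a) and (\ref{logs}), the relations (\ref{one}) and (\ref{two}) hold. So $-iD\log(f/f^*)=2k(L-a)$. By (\ref{norm}), $ff^*$ is $\Pi(L)$ times a constant multiple of $r^{m-m'}e^{-2kx}\prod z_j$, and this factor is constant by (\ref{one}). So $D(ff^*)=0$.

Together these give (\ref{ode}) wherever $f\neq0$, and hence everywhere. The integral extends over the poles by (P4), and it is polynomial on the polar fibres by continuity. Its degree is $\max(m,m')=k+\deg R$. Finally $f^*=\bar f$ for $|\ze|=1$, since $f$ has real coefficients.
\end{proof}

The real part of this integral depends on $\phi$, so it is independent of $L$. This proves the sufficiency in Theorem 1(ii).

\subsection{The Poisson algebra}
The integers $j$ with $j\ka\in\mathbb Z$ and $e^{2jw}$ rational form a subgroup $k\mathbb Z$, with $k$ as in Theorem 1(iii). Let $S_+$ be the integral of Proposition \ref{converse} for this $k$, normalized so that (\ref{Pi}) holds with $S_-=\bar S_+$.

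Consider a non-zero Fourier component $e^{-ij\phi}f$ of a polynomial integral, with $j\geq1$. Apply Sections 4.1 and 4.2 to the real and the imaginary part of its coefficients. By Proposition \ref{global}(c), the data (\ref{data}) so obtained are those of the system. Hence $j\in k\mathbb Z$, and by (\ref{f}) the component is $S_+^{j/k}$ times a polynomial in $L$. Its degree is at least $(j/k)(k+\deg R)$, so only finitely many components occur. Components with $j\leq-1$ are treated by conjugation.

For $j=0$, the even and the odd part in $\psi$ are separately integrals. An even one is a polynomial in $L$ whose coefficients do not depend on $x$. The square of an odd one is such a polynomial, and it vanishes at all the values $\ell_+(x)$, so it is zero. Thus $L$ and $S_\pm$ generate the algebra, and the statement on the least degree follows.

The bracket of two integrals is the one induced by the magnetic symplectic form on the local spaces of orbits, with the sign convention $\{L,F\}=\pt_\phi F$. So $\{L,S_\pm\}=\mp ikS_\pm$, and
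\[S_+\{S_+,S_-\}=\{S_+,\Pi(L)\}=ik\,\Pi'(L)\,S_+ ,\]
which is (\ref{bracket}).

For (iv) we use the following stability property.

\begin{lemma}\label{open}
Let $(\ka,t,w)$ be admissible and let $(t_j,w_j)\to(t,w)$ in $\mathbb R\times C^\infty[-1,1]$. Then $(\ka,t_j,w_j)$ is admissible for large $j$, and $\Sigma(\ka,t_j,w_j)\to\Sigma(\ka,t,w)$ in $C^\infty$.
\end{lemma}
\begin{proof}
By Appendix A, $T[w_j]\to T[w]$ in $C^\infty$ on the closed square. Since $\pt_vT>0$ on the compact graph of $v$, the implicit function theorem gives solutions $v_j\to v$ in $C^\infty[-1,1]$. The strict inequality in (\ref{adm}) persists. Then $A_j\to A$ with $A_j(\pm1)=1$, and (\ref{system}) and (\ref{smoothg}) give the convergence on $\Sp$.
\end{proof}

For $0<|t|<1$ the triple $(0,t,0)$ is admissible, with $v=t$. It is a round sphere with a non-zero constant field. Take $w=\frac12\log R$, where $R$ is a real rational function of degree $d-1$ close to $1$ in $C^\infty[-1,1]$, for instance $(1-\epsilon L)^{d-1}$. Then $k=1$ and the least degree is $d$. Modulo constant factors $R$ depends on $2d-2$ parameters, and $t$ is one more. These systems are Zoll by Theorem 2(i), whose proof below does not use Theorem 1.

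\medskip\noindent{\bf Theorem 1 is proved.}

\section{Closed orbits}
We use Epstein's theorem \cite{Ep}: if all the orbits of a smooth flow without fixed points on a closed $3$-manifold are closed, they are the orbits of a smooth locally free circle action. In particular all the return maps have finite order.

\subsection{The parametrization}
For a unimodal system and a real number $\ka$, consider the multivalued function
\[\vartheta=-\phi+\frac{1+\ka}2\arg B_1+\frac{1-\ka}2\arg B_{-1}.\]
It is defined off the polar fibres and the two critical parallels. By Lemma \ref{blaschke} and (\ref{ends}),
\begin{equation}\label{Dphase}
D\vartheta=(L-a)(X_0'-1)+T_0',
\end{equation}
where $X_0=\ath u+\ka\ath v$ and $T_0=v+\ka u$.

We also need the return map of a critical parallel. At a point where $\ell_+'=0$ and $\psi=0$, the linearization of (\ref{D}) is
\begin{equation}\label{lin}
D\,\delta x=r\,\delta\psi,\qquad D\,\delta\psi=\ell_+''\,\delta x,\qquad D\phi=r .
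\end{equation}
If $\ell_+''\geq0$, the linearized return map is hyperbolic, or unipotent and not the identity. If the system is unimodal, then $\ell_+''=-\al'^2$ and the map is conjugate to a rotation by $2\pi\al'/\sqrt r$. The same holds for $\ell_-$, with the opposite sign of the second derivative and with $\beta$ in place of $\al$.

\begin{proposition}
If $\ka$ is rational, all the orbits of $\Sigma(\ka,t,w)$ are closed. The system is Zoll exactly when $\ka=0$.
\end{proposition}
\begin{proof}
By (\ref{DTheta}) and (\ref{Dphase}), the function $\Phi=\vartheta+\Theta[w]$ satisfies
\[D\Phi=(L-a)(X'-1)+T'=0.\]
Choose $n\geq1$ with $n(1\pm\ka)/2\in\mathbb Z$. Then $e^{in\Phi}$ is a single valued integral, and by (P4) it is smooth on $\{|L|<1\}$. Since $\pt_\phi\Phi=-1$, the map $(L,e^{in\Phi})$ is a proper submersion of this set onto $(-1,1)\times{\mathbb S}^1$. The orbits there are the components of its fibres, so they are closed and have trivial return maps.

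The two remaining orbits are the parallels $L=\pm1$. By (\ref{freq}), their return maps, which have finite order, are conjugate to rotations by $2\pi/(1\pm\ka)$. Both are trivial only for $\ka=0$.
\end{proof}

\begin{proposition}
A system on $\Sp$ with a linear integral and with all orbits closed is $\Sigma(\ka,t,w)$ for some admissible triple with $\ka$ rational.
\end{proposition}
\begin{proof}
The return maps have finite order. So by (\ref{lin}) every critical point of $\ell_+$ is a non-degenerate maximum, and every critical point of $\ell_-$ is a non-degenerate minimum. With (P2), the system is unimodal. Define $\ka$ by $(1+\ka)\al'=\sqrt r$ at $\al=0$. It is rational, because the rotation by $2\pi/(1+\ka)$ has finite order.

\smallskip\noindent\emph{Step 1: $r^{-2}D\vartheta$ is smooth on $SM$.} Only the poles need checking in (\ref{Dphase}). We have $uv=-a$ and $u^2+v^2=1+a^2-r^2$, and $u^2\neq v^2$ at the poles. So $u$ and $v$ are smooth on $\Sp$. Also
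\[\ath u=\pm\big(\log(1\pm u)+\tfrac12\log(1-v^2)-\log r\big),\]
so $X_0-x$ is smooth on $\Sp$ by (P1). Since $L-a=g(\xi,\cdot)$ is smooth, the claim follows from (P1).

\smallskip\noindent\emph{Step 2: $D\vartheta=-D\Theta$ for a smooth function $\Theta$.} Let $Y$ generate Epstein's action $Y_s$, of period $2\pi$. Then $G=Y\vartheta$ is smooth on $SM$, and so is its mean over the action. On an orbit where $L$ differs from $\pm1$ and from the polar values of $a$, this mean is the increment of $\vartheta/2\pi$ along a loop. It therefore lies in a fixed countable set. These orbits fill a dense set with finitely many components, so the mean is constant on $SM$.

On the parallel $L=1$, formula (\ref{Dphase}) gives
\[D\vartheta=rX_0'+T_0'-r=(1+\ka)\sqrt r\,\al'-r=0,\]
where we used (\ref{wave}) with $w=0$. So the mean is zero, and
\[\Theta=-\frac1{2\pi}\int_0^{2\pi}s\;G\circ Y_s\,ds\]
is a smooth solution of $Y\Theta=-G$. The right side of (\ref{Dphase}) is independent of $\phi$ and even in $\psi$. We may therefore average $\Theta$ over $\phi$, and then take its odd part in $\psi$.

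\smallskip\noindent\emph{Step 3: the function $w$.} By (\ref{Dphase}), $D\Theta$ has degree at most one. Lemma \ref{fourier}(b) gives a smooth function $W(x,\psi)$, even in $\psi$, conjugate to $\Theta$ and with $DW=0$. Each set $\{x:\ell_-\leq c\leq\ell_+\}$ is an interval, so $W=w(L)$ for a function $w$ on $[-1,1]$.

This function is smooth on $(-1,1)$ by (P3). At the point where $\al=0$, the function $w(a+r\cos\psi)$ is smooth and even in $\psi$. By Whitney's theorem on even functions \cite{Wh}, $w$ is smooth at $1$. The same argument applies at $-1$.

Now $\Theta=\Theta[w]$. Adding (\ref{DTheta}) and (\ref{Dphase}) gives $(L-a)(X'-1)+T'=0$ for all $\psi$. So $X-x$ and $T$ are constant, and Proposition \ref{global}(b) applies.
\end{proof}

These two Propositions give Theorem 2(i).

\subsection{Approximation}
Let $\ka$ be rational and choose $k\geq1$ with $k\ka\in\mathbb Z$. By the Weierstrass theorem there are real polynomials $R_j$ converging to $e^{2kw}$ in $C^\infty[-1,1]$. Put $w_j=\frac1{2k}\log R_j$. By Lemma \ref{open} and Theorem 1, the systems $\Sigma(\ka,t,w_j)$ exist for large $j$, are SI, and converge to $\Sigma(\ka,t,w)$. This is Theorem 2(ii).

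Let now $g_*$ be any metric of revolution. Scale it to area $4\pi$, and take for $u\in[-1,1]$ the moment map of the rotation. Then
\[g_*=\frac{A_*\,du^2}{1-u^2}+\frac{1-u^2}{A_*}\,d\phi^2,\]
where $A_*\in C^\infty[-1,1]$ is positive and $A_*(\pm1)=1$. Take $\ka=0$, and define a smooth function $w$ by
\[A_*(u)=1-(1-u^2)\,w'(-u).\]
By (\ref{Tw}) in Appendix A, $T(u,1)=1$ and $\pt_vT(u,1)=A_*(u)>0$. So for $t<1$ close to $1$ the equation $T=t$ has a solution
\[v=1-\frac{1-t}{A_*}+O\big((1-t)^2\big)\qquad\text{in }C^\infty[-1,1].\]

Since $T(u,1)$ is constant, $\pt_uT$ is $1-v$ times a smooth function. The left side of the inequality in (\ref{adm}) is thus of order $\sqrt{1-t}$, and the right side is $O(1-t)$. So $(0,t,w)$ is admissible. For the same reason $A\to A_*$ in $C^\infty$ as $t\to1$. By (\ref{system}) and (\ref{smoothg}), the metric of the Zoll system $\Sigma(0,t,w)$, divided by $2(1-t)$, converges to $g_*$ in $C^\infty$. Approximating each of these systems by part (ii) gives part (iii).

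\medskip\noindent{\bf Theorem 2 is proved.}

\section{Examples}
\subsection{The quadratic case}
Take $\ka=0$, $|t|<1$ and $R=c-L$, with $c$ large so that Lemma \ref{open} applies. Then $k=1$. By (\ref{logs}), the equation $T=t$ reads $r/\ze_c=2(v-t)$, and hence $r\ze_c=2(c+t-v+uv)$. So $v(u)$ is the branch near $v=t$ of the curve
\[(1-u^2)(1-v^2)=4(v-t)(c+t-v+uv),\]
and
\[x=\ath u+\tfrac12\log(c+t-v+uv).\]
This is a Zoll system on $\Sp$ with the quadratic integral
\[S_+={\rm const}\cdot r^2e^{-x-i\phi}\,\ze^{-1}(\ze-\ze_1)(\ze-\ze_{-1})(\ze-\ze_c),\]
for which $S_+S_-=(1-L^2)(c-L)$. It is a global counterpart of the Koenigs models.

\subsection{Resonant models}
For $w=0$ we have $v=t-\ka u$. The inequality in (\ref{adm}) becomes $1-t^2-\ka^2+2t\ka u>0$, so the triple is admissible exactly when $|t|+|\ka|<1$. Thus every rational $\ka\in(-1,1)$ occurs. For $\ka=\frac12$ we get a quadratic integral with $S_+S_-=(1-L)^3(1+L)$, and a flow with closed orbits which is not Zoll. These systems should be compared with the Katok examples of \cite{Ben}.

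\subsection{Valent's metrics}
If $w$ is even and $\ka=t=0$, then $T(u,0)=0$. So $v=0$ and $b=0$, and admissibility reduces to $A=(1-u^2)\pt_uX>0$. This gives Zoll metrics in the classical form of \cite[Corollary 4.16]{Be}. For $e^{2w}=\prod(1-m_jL^2)^{e_j}$, formula (\ref{logs}) yields
\[A=1+u\sum_je_j\Big(\frac1{\sqrt{1-m_j(1-u^2)}}-1\Big).\]
When $\sum e_j=0$ this is (\ref{valent}), with $u=\cos\theta$. For distinct $m_j$ we have $k=1$ and $\deg R=2n$. So Theorem 1 returns the degree $2n+1$ and the Poisson algebra of \cite{Va}. It also shows that this degree is the least possible, and that this algebra contains all the polynomial integrals.

\section{Conclusion}
We end with some comments on the scope of the results.
\begin{itemize}
\item For polynomial integrals, the statement that Zoll implies SI is false even with a Killing field. For instance $\Sigma(0,t,\epsilon L^2)$, with $\epsilon\neq0$ small, is Zoll and not SI. On the sphere the statement becomes true after an arbitrarily small deformation, by Theorem 2(ii). On the torus it fails outright, since by Proposition \ref{sphere} the Zoll systems of \cite{AB,ABB} are not limits of SI systems.
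\item Apart from Theorem 1(i), our proofs need a linear integral. We have not classified the SI systems without one. Nor have we decided whether every Zoll system on $\Sp$, or every Zoll metric, is a limit of SI ones.
\item The integrals are conserved on one energy level. It would be interesting to know whether a non-homogeneous system with $b\not\equiv0$ can be SI on two levels.
\end{itemize}

\appendix
\section{The transforms $X[w]$ and $T[w]$}
In this Appendix a prime denotes the derivative of $w$, and $w$ and its derivatives are evaluated at $a+r\cos\psi$. An integration by parts gives
\begin{equation}\label{Tw}
T[w]=\frac{r^2}\pi\int_0^\pi w'\sin^2\psi\,d\psi .
\end{equation}
More generally, for any smooth function $h$,
\[\frac1r\,\pt_r\int_0^\pi h\,\sin^{2j}\psi\,d\psi=\frac1{2j+1}\int_0^\pi h''\sin^{2j+2}\psi\,d\psi .\]
So $X[w]$ and $T[w]/r^2$ are smooth functions of $(a,r^2)$, and hence of $(u,v)$ on the closed square. Each of their derivatives is bounded in terms of finitely many derivatives of $w$.

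Differentiating (\ref{XT}) and using (\ref{Tw}), we find
\[\pt_aT[w]=\frac r\pi\int_0^\pi w'\cos\psi\,d\psi=r\,\pt_rX[w],\]
\[\pt_rT[w]=\frac r\pi\int_0^\pi w'\,(\sin^2\psi+\cos^2\psi)\,d\psi=r\,\pt_aX[w].\]
Thus $\pt T[w]/\pt\ell_\pm=\pm r\,\pt X[w]/\pt\ell_\pm$, which is (\ref{wave}) for the pair $(X[w],T[w])$. The pairs $(\ath u,\,v)$ and $(\ath v,\,u)$ visibly satisfy $\pt_vT=(1-u^2)\pt_uX$ and $\pt_uT=(1-v^2)\pt_vX$. So (\ref{wave}) holds for (\ref{XT2}).

\end{document}
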